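\documentclass{amsart}

\usepackage{amsmath, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\ee}{\mathfrak{e}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\VV}{\mathcal{V}}
\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{A differential Positivstellensatz for real function algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a Positivstellensatz of Krivine--Stengle type for every finitely generated algebra of functions on a cube that is closed under partial differentiation. This covers the solutions of linear and nonlinear polynomial differential equations in any number of variables. Every true inequality between such functions, strict or not and under arbitrary constraints from the algebra, has a finite certificate. The certificate consists of polynomial identities and of sign checks at finitely many points.

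By a theorem of Marshall and Netzer, no finitely generated preordering can achieve this for transcendental functions. We enlarge the preordering by a single rule, which expresses that derivatives vanish at a minimum. We show that $d+1$ rounds of the rule suffice, where $d$ is the dimension of the algebra. Earlier certificates of this kind required strict positivity or a similar robustness. We also treat semialgebraic extensions of the algebra, and show that finitely many inequalities with parameters serve for all problems of a given degree.
\end{abstract}

\maketitle

\section{Introduction}

By the \textit{Positivstellensatz} of Krivine and Stengle, every true inequality between real polynomials, under polynomial constraints, can be read off from an algebraic identity. One would like to have the same for other functions. The inequality $e^x\ge 1+x$ shows the difficulty. The functions $x$ and $e^x$ are algebraically independent, so the ring structure of $\R[x,e^x]$ carries no trace of it.

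Certificates in algebras of functions were studied by Lasserre and Putinar \cite{LP} and by Marshall and Netzer \cite{MN}. For a finitely generated preordering of a finitely generated algebra, \cite[Theorem 1.4]{MN} says that the Krivine--Stengle theorem for nonnegative functions holds exactly when the domain has dense image in the semialgebraic set defined by the preordering. Marshall and Netzer arrange this \textit{hidden positivity} for many algebras of semialgebraic functions. It cannot be arranged for an algebra of continuous functions on a cube that contains the coordinates and a transcendental function, since the image is then closed and not semialgebraic.

Two kinds of results are available for transcendental functions. The first works in a large ring, for instance that of all definable $C^r$ functions \cite{AAB, KGMM}. There the multipliers are built from square roots of the data, and the identity cannot be verified by polynomial arithmetic. The second uses the differential equations that the functions satisfy. Platzer and Qian prove completeness of a deductive system for open and for robust properties of their solutions \cite{PQ1,PQ2,PQ3}. Henrion, Ibrahim and Magron \cite{HIM} give sums of squares certificates for strict positivity along a trajectory. In these results the inequality has to survive small perturbations. This leaves out the functions with zeros, which are the subject of Hilbert's 17th problem, and with them the sharp inequalities of analysis.

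We remove this restriction. The setting is the following. Let $X=[0,1]^n$ with $n\geq 1$, let $A=\R[x_1,\dots,x_n,y_1,\dots,y_t]$, and let $h\colon X\to\R^t$ be a $C^1$ map with
\begin{equation}\label{sys}
\frac{\partial h}{\partial x_j}=P_j(x,h),\qquad P_j\in A^t,\quad j=1,\dots,n.
\end{equation}
As in \cite{MN} we put $Y=\R^{n+t}$, $m(x)=(x,h(x))$ and $\bar f=f\circ m$ for $f\in A$. The derivations
$$D_j=\frac{\partial}{\partial x_j}+\sum_{l=1}^t P_{jl}\frac{\partial}{\partial y_l}$$
of $A$ satisfy $\overline{D_jf}=\partial\bar f/\partial x_j$. Let $d\le n+t$ be the Krull dimension of the function algebra $\bar A=\R[x,h]$.

The algebras $\bar A$ are precisely the finitely generated algebras of smooth functions on $X$ that contain the coordinates and are closed under differentiation. Their elements are known as \textit{Noetherian functions}. Examples are the elementary, elliptic, Bessel, hypergeometric and Painlev\'e functions, on boxes free of singular points of the functions and of their equations.

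A \textit{preordering} is a subset of $A$ that contains all squares and is closed under addition and multiplication. We write $T(f_1,\dots,f_s)$ for the preordering generated by $T$ and $f_1,\dots,f_s$. Fix any $R$ with $|h|^2\le R$ on $X$. Our starting point is the preordering $T_0$ generated by
$$x_1(1-x_1),\ \dots,\ x_n(1-x_n),\ R-|y|^2.$$
For a finite set $Z\subseteq X$ put $\delta_Z=\prod_{a\in Z}|x-a|^2$. We call $g\in A$ \textit{admissible} over a preordering $T$ if there are a finite set $Z\subseteq X$, polynomials $q_0,\dots,q_r\in A$ whose sum lies in $T$, vectors $c_0,\dots,c_r\in\R^n$ and $k\geq 1$ such that

\medskip
A1: \ $\bar g(a)\ge 0$ for all $a\in Z$,

\medskip
A2: \ $\displaystyle -(\delta_Zg)^{2k}\in T(-g,q_i)+\sum_{j=1}^n A\cdot q_i\,x_j(1-x_j)(D_jg+c_{ij}g)$ \ for all $i$.

\medskip
\noindent
Condition A2 is a list of identities between polynomials. Its meaning is elementary:

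\begin{lemma}\label{sound}
If all elements of $T$ are nonnegative on $m(X)$, then so is every $g$ that is admissible over $T$.
\end{lemma}

\begin{proof}
Suppose $\bar g$ is negative at some point of $X$. At this point some $\bar q_i$ is nonnegative. Let $a$ minimize $e^{\langle c_i,x\rangle}\bar g$ on the compact set $\{\bar q_i\ge0\}$. Then $\bar g(a)<0$, so $a\notin Z$. For each $j$ we have $\bar q_i(a)=0$, or $a_j\in\{0,1\}$, or the $j$-th partial derivative of $e^{\langle c_i,x\rangle}\bar g$ vanishes at $a$. So at $m(a)$ the right side of A2 is nonnegative, while the left side is negative.
\end{proof}

Let $T_{k+1}$ be the preordering generated by $T_k$ and all polynomials admissible over $T_k$. We say that a preordering $T$ \textit{excludes} a set $S\subseteq Y$ if there are finitely many elements of $T$ such that at each point of $S$ one of them is negative. Our main result says that the rule just described is complete.

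\begin{thm}\label{main}
A semialgebraic set $S\subseteq Y$ is disjoint from $m(X)$ if and only if $T_{d+1}$ excludes it.
\end{thm}

The Positivstellensatz follows at once. Its three parts are the properties Q1, Q2 and P0 of \cite{MN}.

\begin{thm}\label{pos}
Let $f,f_1,\dots,f_s\in A$, $Q=T_{d+1}(f_1,\dots,f_s)$ and $M=\{x\in X\mid \bar f_1(x)\ge0,\dots,\bar f_s(x)\ge0\}$.
\begin{itemize}
\item[(1)] $\bar f>0$ on $M$ iff $pf=1+q$ for some $p\in\sum A^2$, $q\in Q$.
\item[(2)] $\bar f\ge0$ on $M$ iff $pf=f^{2k}+q$ for some $p\in\sum A^2$, $q\in Q$, $k\ge0$.
\item[(3)] $\bar f\ge0$ on $X$ iff $f\in T_{d+2}$.
\end{itemize}
\end{thm}

\begin{proof}
The implications ($\Leftarrow$) follow from Lemma \ref{sound}. For ($\Rightarrow$) in (2), apply Theorem \ref{main} to $S=\{f<0,f_1\ge0,\dots,f_s\ge0\}$. It yields finitely many elements of $Q$ such that $f\ge0$ wherever they are all nonnegative. The Krivine--Stengle theorem gives $p\in Q$ with $u:=pf\in f^{2k}+Q$. Then $(p+u)^2f=pu+2u^2+puf^2\in f^{4k}+Q$. Part (1) is proved in the same way, with $f\le 0$ in the definition of $S$ and with $k=0$. In (3) we have $-f^{2k}=q+p\cdot(-f)\in T_{d+1}(-f)$ by (2), and we may multiply this by $f^2$. So $f$ is admissible over $T_{d+1}$, with $Z=\emptyset$, $r=0$ and $q_0=1$.
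\end{proof}

\begin{rem}\label{rk} \

(1) Membership in $T_k$ is witnessed by finitely many admissible polynomials. So once the equations (\ref{sys}) and the bound $R$ are given, a certificate consists of finitely many polynomial identities and finitely many sign checks A1. Algebraic relations among the functions, and functional equations such as addition theorems, are not part of the input. The rule derives them.

(2) The checks A1 are exact, and can be hard questions about transcendental numbers. So Theorem \ref{pos} is not by itself a decision procedure. No fixed number of checks is enough, and the finite generation of $\bar A$ cannot be dropped; see Examples \ref{points} and \ref{fg}.

(3) The proof of Lemma \ref{sound} is valid in any definably complete expansion of a real closed field containing $\R$. Hence a definable $C^1$ solution of (\ref{sys}) over such a field, which obeys the bound $R$ and agrees with $h$ at real points, satisfies all the inequalities that $h$ does. Related results are the axiomatization of the real exponential field under Schanuel's conjecture \cite{BG}, and decidability relative to oracles for approximations and for functional identities \cite{Mi}.

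(4) Several ingredients have a history. Sums of squares modulo gradient ideals come from \cite{NDS}, barrier functions from \cite{PJ}, and proofs of invariance through differential ideals and exponential weights can be found in \cite{PT}. Lemma \ref{first} below is a version, for our rule, of results in \cite{PT,PQ1}. The choice of the vector fields in Section 2 follows Wilkie's desingularization \cite{W}. Taylor polynomials with a moving center, of an order given by a \L ojasiewicz exponent, are used by Gabrielov \cite{G}. The new step is Proposition \ref{key}, which certifies such a Taylor estimate along a transcendental set by reducing it to sets of smaller dimension.
\end{rem}

In Section 2 we prove Theorem \ref{main}. In Section 3 we pass to larger algebras, containing roots, compositions and discontinuous functions, and we obtain certificates that are uniform in the coefficients; see Proposition \ref{ext} and Theorem \ref{unif}. Section 4 contains examples.

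\section{Enlarging the preordering}

Put $L=m(X)$. The point $m(x)$ is obtained from $m(0)$ by following the flows of $D_1,\dots,D_n$ for the times $x_1,\dots,x_n$. So $m$ extends analytically to a neighborhood of a compact box $X'$ having $X$ in its interior. Put $L'=m(X')$. Both $L$ and $L'$ are compact subanalytic sets. The ideal $I=\{f\in A\mid\bar f=0\}$ vanishes on $L'$, the equations (\ref{sys}) hold on $X'$, and
$$D_jI\subseteq I,\qquad [D_i,D_j]A\subseteq I.$$
Let $K=X\times\{|y|^2\le R\}$, and let $K_0$ be the zero set of $I$ in $K$. Then $L\subseteq K_0$ and $\dim K_0\le d$. Fix $\Lambda$ such that, in the operator norm,
\begin{equation}\label{Lam}
\Big\|\sum_j v_j\frac{\partial P_j}{\partial y}\Big\|\le\Lambda|v|\qquad\text{for } v\in\R^n,\ x\in X,\ |y|\le\sqrt R+1.
\end{equation}
The \textit{contact set} of $S\subseteq Y$ is $\cl(S)\cap L$, where $\cl$ denotes the euclidean closure. We will argue by induction on the dimension of its Zariski closure.

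Besides the dimension theory of semialgebraic sets \cite[Section 2.8]{BCR} we use two standard facts.

\medskip
(\L) \ If $u,u'$ are continuous subanalytic functions on a compact subanalytic set, and $u'$ vanishes wherever $u$ does, then $|u'|^k\le\lambda|u|$ for some integer $k\ge1$ and some $\lambda>0$ \cite[Theorem 6.4]{BM}.

\medskip
(H) \ If $\varphi\colon\Omega\to\R^e$ is a continuous semialgebraic map and $S\subseteq\Omega$ is semialgebraic, then $\cl(S)\cap\varphi^{-1}(z)\subseteq\cl(S\cap\varphi^{-1}(z))$ for all $z$ outside a semialgebraic set of dimension less than $e$. Indeed, this holds over each open set over which $\varphi$ is trivial compatibly with $S$, so it follows from Hardt's theorem \cite[Theorem 9.3.2]{BCR}.

\medskip
We first restate A2 geometrically. For $g,q\in A$ and $c\in\R^n$ let $\Crit(g,q,c)$ be the set of points of $K$ at which
$$g<0,\qquad q\ge0,\qquad q\,x_j(1-x_j)(D_jg+c_jg)=0\quad(j=1,\dots,n).$$

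\begin{lemma}\label{geom}
If $T\supseteq T_0$ excludes $\Crit(g,q_i,c_i)\cap\{x\notin Z\}$ for each $i$, then A2 holds.
\end{lemma}

\begin{proof}
Take the generators of $T_0$ and the finitely many elements of $T$ that exclude the set. There is no real point at which these, $-g$ and $q_i$ are nonnegative, the $n$ generators of the ideal in A2 vanish, and $\delta_Zg\ne0$. Now apply the Positivstellensatz \cite[Theorem 4.4.2]{BCR}. Multiplying by squares makes $k$ positive and independent of $i$.
\end{proof}

\begin{lemma}\label{first}
$T_1$ excludes $Y\setminus K_0$, and it excludes every set with empty contact set.
\end{lemma}

\begin{proof}
Let $Z$ be the set of vertices of $X$. Suppose $g$ satisfies A1, and for some constant $C$ we have
\begin{equation}\label{gron}
D_jg\ge Cg\quad\text{on } K\cap\{g<0\},\qquad j=1,\dots,n.
\end{equation}
Then $D_jg-(C+1)g>0$ on this set. So for $c=-(C+1,\dots,C+1)$ the set $\Crit(g,1,c)$ lies over $Z$, and $g\in T_1$ by Lemma \ref{geom}.

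Let $-g$ be the sum of the squares of generators of $I$. As $D_jI\subseteq I$, we have $|D_jg|\le C|g|$ on $K$ for some $C$. So $g\in T_1$. Together with the generators of $T_0$ it excludes $Y\setminus K_0$.

Next let $0<\epsilon<1$. Approximating $h$ in the $C^1$ norm, choose a polynomial map $u$ with $|u-h|\le\epsilon$ and $|\partial u/\partial x_j-P_j(x,u)|\le\epsilon$ on $X$. Put $\sigma=|y-u(x)|^2$ and $C=2\Lambda+2$. At points of $K$ with $\sigma\ge\epsilon^2$ we get
$$D_j\sigma\le2\sqrt\sigma\,(\Lambda\sqrt\sigma+\epsilon)\le C\sigma.$$
Let $\omega=\prod_j(1+x_j)^k$ with an integer $k\ge2C$. On $X$ we have $\omega\ge1$ and $D_j\omega\ge C\omega$. So $g=\epsilon^2\omega-\sigma$ satisfies A1 and (\ref{gron}), and $g\in T_1$. Each point of $K\cap\{g\ge0\}$ is within $(2^{kn/2}+1)\epsilon$ of $L$. Since $k$ does not depend on $\epsilon$, the second claim follows.
\end{proof}

The next result is the induction step.

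\begin{prop}\label{key}
Let $S\subseteq K_0$ be semialgebraic and disjoint from $L$. Let $W$ be an irreducible component of the Zariski closure $\widetilde W$ of its contact set. Then there are $g\in A$ with $\bar g\ge0$ on $X$, a finite set $Z\subseteq X$, polynomials $q_0,\dots,q_r$ with sum $0$ or $1$, and $c_0,\dots,c_r\in\R^n$, such that each of the following sets lies in a proper algebraic subset of $W$:
\begin{itemize}
\item[(1)] the contact set of $C_i:=\Crit(g,q_i,c_i)\cap K_0\cap\{x\notin Z\}$, for $i=0,\dots,r$;
\item[(2)] the intersection of $W$ with the contact set of $S\cap\{g\ge0\}$.
\end{itemize}
\end{prop}

\begin{proof}[Proof of Theorem \ref{main}]
An excluded set misses $L$ by Lemma \ref{sound}. For the converse we prove the following, by induction on $e\ge-1$. If $S\subseteq K_0$ is semialgebraic and disjoint from $L$, and $\dim\widetilde W\le e$, then $T_{e+2}$ excludes $S$.

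The case $e=-1$ is Lemma \ref{first}. Let $e\ge0$. For each component $W$ of $\widetilde W$ take the polynomial $g_W$ and the sets $C_{W,i}$ from Proposition \ref{key}, and put
$$S'=\{p\in S\mid g_W(p)\ge0\text{ for all }W\}\ \cup\ \bigcup_{W,i}C_{W,i}.$$
This is a semialgebraic subset of $K_0$. It misses $L$, because $\bar g_W\ge0$. Its contact set lies in a finite union of proper algebraic subsets of the $W$, which has dimension less than $e$. So $T_{e+1}$ excludes $S'$, and by Lemma \ref{first} it also excludes $Y\setminus K_0$. By Lemma \ref{geom} each $g_W$ is admissible over $T_{e+1}$. Hence $T_{e+2}$ excludes $S$.

Now let $S\subseteq Y$ be any semialgebraic set missing $L$. By Lemma \ref{first} we may assume $S\subseteq K_0$. The contact set lies in $\cl(S)\setminus S$, which has dimension at most $d-1$. So $T_{d+1}$ excludes $S$.
\end{proof}

It remains to prove Proposition \ref{key}. The idea is to look at the solutions of (\ref{sys}) that pass through $W$. Near a general point of $W$ they sweep out a transcendental manifold, which contains $L$ locally. The set $\{g\ge0\}$ will be a thin algebraic tube around this manifold. Its width is measured in the $y$-direction, where distances between solutions change at a rate bounded by $\Lambda$. This is what allows constant weights $c_i$ to remove the critical points.

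Fix $S$ and $W$. Let $e=\dim W$ and let $\pp\subseteq A$ be the ideal of $W$. Then $L\cap W$ is Zariski dense in $W$, $I\subseteq\pp$, and the residue field $k(\pp)$ is formally real. Since $\cl(S)\cap L'=\cl(S)\cap L\subseteq\widetilde W$, (\L) gives $N_0\ge 1$ and $\lambda_0$ with
\begin{equation}\label{loj}
\dist(p,\widetilde W)^{N_0}\le\lambda_0\dist(p,S)\qquad\text{for } p\in L'.
\end{equation}
Fix an integer $N>N_0$. We compute in the regular local ring $A_\pp$, and write $\pp$ and $I$ also for the extended ideals. A vector is said to lie in an ideal if its entries do.

Let $J$ be the set of indices $j$ such that $x_j-\epsilon_j\in\pp$ for some $\epsilon_j\in\{0,1\}$. The map $u\mapsto Du=(D_1u,\dots,D_nu)$ induces a linear map $\pp/\pp^2\to k(\pp)^n$. Let $\rho$ be its rank. Choose polynomials $F=(F_1,\dots,F_\rho)$ in $\pp$ whose images are linearly independent, including the $x_j-\epsilon_j$ for $j\in J$. Complete them by $f=(f_1,\dots,f_s)$ to a regular system of parameters. Then $\rho+s+e=n+t$. Let $\ff$ be the ideal generated by $F$.

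After renumbering the $x_j$, the matrix of the $D_j$ applied to
$$(F_1,\dots,F_\rho,x_{\rho+1},\dots,x_n)$$
is invertible over $A_\pp$. Let $E_1,\dots,E_n$ be the $A_\pp$-linear combinations of the $D_j$ that are dual to this tuple. They preserve $I$, and they commute modulo $I$. Indeed, modulo $I$ a commutator $[E_i,E_j]$ is a combination of the $D_j$, and it kills the tuple. Let $\VV$ be the real span of $E_{\rho+1},\dots,E_n$, and define
$$\EE=\sum_{l=1}^\rho F_lE_l,\qquad \pi u=\sum_{|\alpha|\le N}\frac{(-F)^\alpha}{\alpha!}E_1^{\alpha_1}\cdots E_\rho^{\alpha_\rho}u,\qquad G=\pi f.$$
As $\pi u\equiv u \bmod\ff$, the tuple $(F,G)$ is again a regular system of parameters.

\begin{lemma}\label{coord}
\begin{itemize}
\item[(1)] $V\pp\subseteq\pp$ for all $V\in\VV$.
\item[(2)] $\EE G\in\ff^{N+1}+I$, and $D_jG\in\pp$ for all $j$.
\item[(3)] For each $V\in\VV$ there is a matrix $B$ over $A_\pp$ such that $VG-BG$ lies both in $\ff^{N+1}+I$ and in $\pp^2$.
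\end{itemize}
\end{lemma}

\begin{proof}
(1) For $u\in\pp$ the row $Du$ is, modulo $\pp$, a combination of the $DF_l$. Since $VF=0$, we get $Vu\in\pp$.

(2) For $l\le\rho$ the sum $E_l\pi u$ telescopes modulo $I$, and only terms with $|\alpha|=N$ remain. So $E_lG\in\ff^N+I$. This gives the first claim. Together with (1) it gives $E_jG\in\pp$ for all $j\le n$, hence the second.

(3) Modulo $I$, the derivation $V$ commutes with $\pi$. By the Leibniz rule $\pi$ is multiplicative modulo $\ff^{N+1}$, and clearly $\pi F=0$. By (1) we can write $Vf\equiv B_0f \bmod\ff$. Applying $\pi$ gives $VG-BG\in\ff^{N+1}+I$, where $B=\pi B_0$.

Since $V\ff\subseteq\ff$, each entry $u$ of $VG-BG$ also lies in $\ff$, say $u=\sum u_lF_l$. For $l\le\rho$ we have $u_l\equiv E_lu \bmod\pp$. But $E_lVG\equiv VE_lG\equiv0$ and $E_l(BG)\equiv0$ modulo $\pp$. So all $u_l$ lie in $\pp$, and $u\in\pp^2$.
\end{proof}

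The gradients of a regular system of parameters are linearly independent over $k(\pp)$. By Lemma \ref{coord} (2), the $x$-derivatives of $G$ are, modulo $\pp$, combinations of its $y$-derivatives. So the $s\times t$ matrix $\Gamma=\partial G/\partial y$ has rank $s$ over $k(\pp)$. As this field is formally real, $\Gamma\Gamma^{\top}$ is invertible over $A_\pp$. Put
$$H=(\Gamma\Gamma^{\top})^{-1},\qquad\zeta=\Gamma^{\top}HG,\qquad\Psi=G^{\top}HG=|\zeta|^2.$$
To first order, $\Psi$ is the squared distance in the $y$-direction to the set $G=0$. Let $\mathfrak g$ be the ideal generated by $G$. Our error terms will lie in
$$\ee=\pp\,\mathfrak g^2+\mathfrak g\,\ff^{N+1}+I.$$

\begin{lemma}\label{norm}
We have $\EE\Psi\in\ee$. If $V=\sum_j v_jD_j\in\VV$ and $P_V=\sum_j v_j\,\partial P_j/\partial y$, then
$$V\Psi\equiv2\,\zeta^{\top}P_V\,\zeta\mod\ee.$$
\end{lemma}

\begin{proof}
The first claim follows from Lemma \ref{coord} (2) and $\EE H\in\ff$. For the second, note that
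$$\frac{\partial(VG)}{\partial y}=V\Gamma+\Gamma P_V+\sum_j(D_jG)\frac{\partial v_j}{\partial y}.$$
Modulo $\pp$ the last sum vanishes, and the left side is $B\Gamma$, since $VG-BG\in\pp^2$. So $V\Gamma\equiv B\Gamma-\Gamma P_V$, and
$$VH=-H\,V(\Gamma\Gamma^{\top})\,H\equiv-HB-B^{\top}H+H\Gamma(P_V+P_V^{\top})\Gamma^{\top}H\mod\pp.$$
Insert this and $VG\equiv BG \bmod \ff^{N+1}+I$ into $V\Psi=2G^{\top}H\,VG+G^{\top}(VH)G$. The terms containing $B$ cancel.
\end{proof}

Choose $e$ of the coordinates of $Y$, say $z=(z_1,\dots,z_e)$, such that the Jacobian determinant of $(F,G,z)$ is not in $\pp$. Put $\varphi=\pi z$. Since $\varphi\equiv z\bmod\ff$, the same holds for $(F,G,\varphi)$. Let $DF$ be the $\rho\times n$ matrix with rows $DF_l$, and let
$$\Pi=1-DF^{\top}(DF\cdot DF^{\top})^{-1}DF$$
be the orthogonal projection onto its kernel. Its entries lie in $A_\pp$.

Only finitely many elements and relations of $A_\pp$ have occurred, if we let $V$ run through a basis of $\VV$. So there is $b\in A\setminus\pp$ such that they are all defined and valid in $A_b$, the determinants above are units of $A_b$, and each of $(F,f)$ and $(F,G)$ generates $\pp A_b$. We may also assume that $b$ vanishes on the other components of $\widetilde W$, and that $x_j(1-x_j)$ divides $b$ for $j\notin J$. Put $W^\circ=W\setminus\{b=0\}$. At each point of $W^\circ$, the map $(F,G,\varphi)$ is a local coordinate system of $Y$.

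\begin{lemma}\label{tube}
\begin{itemize}
\item[(1)] Near each $w\in L\cap W^\circ$ we have $G=O(|F|^{N+1})$ on $L'$.
\item[(2)] If $e>0$ then $\rho<n$.
\item[(3)] Let $S_1\subseteq S$ be semialgebraic, with $G=O(|F|^N)$ on $S_1$ near each point of $L\cap W^\circ$. Then $\cl(S_1)\cap L\cap W$ lies in a proper algebraic subset of $W$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $w=m(a)\in L\cap W^\circ$, and write $x''=(x_{\rho+1},\dots,x_n)$. Then $(F,x'')$ are analytic coordinates on $L'$ near $w$, and the $E_j$ act as the partial derivatives.

(1) On the slice $F=0$ of $L'$, the vector $f$ satisfies a homogeneous linear differential equation in each of the variables $x''$, by Lemma \ref{coord} (1). It vanishes at $w$, so it vanishes on the slice near $w$. For $u\in A_b$, the value of $\pi u$ at the point $(F,x'')$ of $L'$ is the Taylor polynomial of $u$ centered at this point, evaluated at $(0,x'')$. Hence
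\begin{equation}\label{taylor}
(\pi u)(F,x'')=u(0,x'')+O(|F|^{N+1})\qquad\text{on }L'\text{ near }w.
\end{equation}
Taking $u=f_l$ proves the claim.

(2) If $\rho=n$, then $w$ is isolated in $L\cap W^\circ$. A bounded subanalytic set has finitely many components, so $L\cap W^\circ$ is finite. It is Zariski dense in $W$, so $e=0$.

(3) Suppose $p\in S_1$ is close to $w$ and $\varphi(p)=\varphi(w)$. Let $p'$ be the point of $L'$ with coordinates $(F(p),a'')$. By (\ref{taylor}), both $G(p')$ and $\varphi(p')-\varphi(w)$ are $O(|F(p)|^{N+1})$. Comparing in the coordinates $(F,G,\varphi)$ we find
$$\dist(p',S)\le|p-p'|=O(|F(p)|^N).$$
Near $w$ the set $\widetilde W$ coincides with $W$, where $F$ vanishes. So $|F(p)|=|F(p')|=O(\dist(p',\widetilde W))$, and (\ref{loj}) gives $|F(p)|^{N_0}=O(|F(p)|^N)$. For $p$ close enough to $w$ this forces $F(p)=0$. Then $p=p'=w$, which is impossible as $S\cap L=\emptyset$.

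Thus $w$ is not in the closure of $S_1\cap\varphi^{-1}(\varphi(w))$. By (H), applied on $\Omega=\{b\ne0\}$, the map $\varphi$ sends $\cl(S_1)\cap L\cap W^\circ$ into a semialgebraic set of dimension less than $e$. As $\varphi$ is locally injective on $W^\circ$, the preimage of this set in $W^\circ$ has dimension less than $e$ too. Its Zariski closure, together with $W\cap\{b=0\}$, is the required subset.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
First let $e=0$, so $W=\{m(a)\}$. We may take $F=x-a$ and $f=y-h(a)$. Then $E_j=D_j$, and $G$ is a vector of polynomials. Put $\omega=n+1-|F|^2$, so that $1\le\omega\le n+1$ on $X$, and
$$g=\lambda|F|^{2N}-\omega|G|^2,\qquad Z=\{a\},\quad r=0,\quad q_0=1,\quad c_0=0.$$
By Lemma \ref{tube} (1) and compactness, for large $\lambda$ we have $\bar g>0$ on $X\setminus\{a\}$, and $\bar g(a)=0$. So the contact set of $C_0$ lies in $W$. Further,
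$$\EE g=2N\lambda|F|^{2N}+2|F|^2|G|^2-2\omega\langle G,\EE G\rangle.$$
On $K_0$ near $m(a)$ the last term is $O(|F||G|\cdot|F|^N)$, by Lemma \ref{coord} (2). So for large $\lambda$ we have $\EE g>0$ at all such points with $x\ne a$. On the other hand, if $x$ is close to $a$ and $x_j\in\{0,1\}$, then $x_j=a_j$. So $\EE g=\sum_j(x_j-a_j)D_jg$ vanishes on $C_0$ near $m(a)$. Hence the contact set of $C_0$ is empty, which is (1). Part (2) follows from Lemma \ref{tube} (3).

From now on let $e>0$, so that $\rho<n$.

\smallskip
\textit{The polynomial $g$.} Let $\Delta$ be the sum of the squares of generators of the ideal of $W$ in $A$. Its zero set is $W$. Near a point of $W^\circ$, the function $\Delta$ is comparable to $|F|^2+|G|^2$, and $\Psi$ is comparable to $|G|^2$.

Define $\theta\ge0$ on $L\setminus\{b=0\}$ as $\Psi/\Delta^N$ outside $W$, and as $0$ on $W$. It is continuous by Lemma \ref{tube} (1). So $|b|/(1+\theta)$ extends to a continuous function on $L$ with the same zeros as $b$. It is subanalytic, being the restriction of a semialgebraic function. By (\L), $b^\nu\theta$ is bounded for large $\nu$. Take $\nu$ even and so large that also $b^\nu\Psi\in bA$. For suitable $\lambda\ge1$ the polynomial
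$$g=\lambda\Delta^N-b^\nu\Psi$$
then satisfies $g\ge\Delta^N$ on $L$. So $\bar g\ge0$, and the contact set of $\{g<0\}$ lies in $W$. We take $Z=\emptyset$.

Near a point of $W^\circ$, the inequality $g\ge0$ implies $|G|^2=O(|F|^{2N}+|G|^{2N})$. As $N\ge2$, it implies $G=O(|F|^N)$. So (2) follows from Lemma \ref{tube} (3).

\smallskip
\textit{The weights.} Let $r=n$ and $\beta=2(2\Lambda+1)\sqrt{n(n+1)}$. Let $c_0=0$, and let $c_1,\dots,c_n$ be $\beta$ times the standard basis vectors. Define elements of $A_b$ by
$$\gamma_i=\Big|\Pi\Big(\nu\frac{Db}{b}+c_i\Big)\Big|^2,\qquad\gamma=\gamma_0+\dots+\gamma_n.$$
At a point of $W^\circ$ the projection $\Pi$ has trace $n-\rho\ge1$, so $|\Pi c_j|^2\ge\beta^2/n$ for some $j$. There we get $\gamma\ge\gamma_0+\gamma_j\ge\beta^2/(2n)$. In particular $\gamma\notin\pp$, so for each $i$ there is at most one real number $\mu$ with $\gamma_i-\mu\gamma\in\pp$. Avoiding these, choose $\mu_0,\dots,\mu_n>1/(2n+2)$ with sum $1$, and put
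$$q_i=b^{2l}(\gamma_i-\mu_i\gamma),$$
with $l$ so large that all $q_i$ are polynomials. They have sum $0$, and none lies in $\pp$. If $w\in W^\circ$ and $q_i(w)>0$, then $\gamma_i(w)\ge(2\Lambda+1)^2$.

\smallskip
\textit{The critical sets.} To prove (1) it suffices to show that a point $w\in L\cap W^\circ$ with $q_i(w)\ne0$ is not in $\cl(C_i)$. This is clear if $q_i(w)<0$, so let $q_i(w)>0$. Let $v\in\ker DF(w)$ be the unit vector in the direction of $\Pi(\nu Db/b+c_i)(w)$. Choose $V\in\VV$ that equals $\sum_j v_jD_j$ at $w$. For a constant $\tau>0$, to be fixed below, put
$$\xi=V-\tau\EE=\sum_j\xi_jD_j,\qquad\chi=\sum_jc_{ij}\xi_j.$$
For $j\notin J$ we have $0<x_j<1$ near $w$. For $j\in J$ we have $\xi_j=\xi(x_j)=-\tau(x_j-\epsilon_j)$. So near $w$, the coefficient $\xi_j$ vanishes wherever $x_j(1-x_j)$ does. It follows that
\begin{equation}\label{zero}
\xi g+\chi g=\sum_j\xi_j(D_jg+c_{ij}g)=0\qquad\text{on }C_i\text{ near }w.
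\end{equation}

We now estimate the left side at points of $K_0\cap\{g<0\}$ tending to $w$. At such points $\Psi>0$ and $\Delta^{N/2}=O(|G|)$, so $|F|^N=O(|G|)$. Hence the error terms in Lemma \ref{norm} are $o(\Psi)$, and (\ref{Lam}) gives $\xi\Psi\ge-(2\Lambda+o(1))\Psi$. The function $\nu\,\xi b/b+\chi$ tends to $\sqrt{\gamma_i(w)}\ge2\Lambda+1$. Therefore
\begin{equation}\label{up}
\xi(b^\nu\Psi)+\chi\,b^\nu\Psi\ \ge\ (1-o(1))\,b^\nu\Psi.
\end{equation}
By Lemma \ref{coord} (1) we have $V\Delta\in\pp^2$, so $|V\Delta|\le C\Delta$ near $w$ for some constant $C$. Next, $\Delta$ is a quadratic form in $(F,G)$ with coefficients in $A_b$. Since $\EE F=F$, $\EE G=O(|F|^{N+1})$, and $\EE$ maps the coefficients into $\ff$, we have
$$\EE\Delta=2\Delta+o(\Delta)+O(|G|\sqrt\Delta).$$
Thus
$$N\xi\Delta+\chi\Delta\le\big(NC+|c_i|-2N\tau+o(1)\big)\Delta+O(|G|\sqrt\Delta).$$
Fix $\tau$ with $2N\tau>NC+|c_i|$, and multiply by $\Delta^{N-1}$. We obtain
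\begin{equation}\label{down}
\xi(\Delta^N)+\chi\Delta^N\ \le\ O(|G|\Delta^{N-1/2})=O(|G|^2\Delta^{(N-1)/2})=o(\Psi).
\end{equation}
By (\ref{up}) and (\ref{down}), $\xi g+\chi g<0$ on $K_0\cap\{g<0\}$ near $w$. In view of (\ref{zero}), $C_i$ has no points near $w$.
\end{proof}

\section{Enlarging the algebra}

Write $T=T_{d+1}$. Theorem \ref{main} concerns all semialgebraic sets, so it is not affected by the adjunction of further generators. These need not be bounded or differentiable.

\begin{prop}\label{ext}
Let $B$ be a finitely generated $A$-algebra, and let $Q$ be the preordering of $B$ generated by the image of $T$ and by $f_1,\dots,f_s\in B$. Let $K_Q$ be the set of real points of $B$ at which $Q$ is nonnegative.
\begin{itemize}
\item[(1)] $K_Q$ consists of the real points that lie over $m(X)$ and satisfy $f_1,\dots,f_s\ge0$.
\item[(2)] $f\in B$ is positive on $K_Q$ iff $pf=1+q$ for some $p\in\sum B^2$, $q\in Q$.
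\item[(3)] $f\in B$ is nonnegative on $K_Q$ iff $pf=f^{2k}+q$ for some $p\in\sum B^2$, $q\in Q$, $k\ge0$.
\end{itemize}
\end{prop}

\begin{proof}
$T$ is nonnegative on $m(X)$ and excludes each single point outside it. This gives (1). Suppose $f\ge0$ on $K_Q$. The real points of $B$ with $f<0$ and $f_1,\dots,f_s\ge0$ have a semialgebraic image in $Y$, by the Tarski--Seidenberg theorem. This image misses $m(X)$, so $T$ excludes it. Now argue as for Theorem \ref{pos}. The strict case is the same, and the converses are clear.
\end{proof}

Taking $B=\bar A$ in (1) shows that $\bar A$ and the image of $T$ satisfy the hypothesis of \cite[Proposition 3.1]{MN}. So we can adjoin roots, reciprocals and continuous piecewise defined functions, adding the generators listed there, and $K_Q$ remains the image of $X$. Then (2) and (3) are certificates for positivity on $X$. If we also adjoin characteristic functions as in \cite[Propositions 3.3 and 3.5]{MN}, the image of $X$ is dense in $K_Q$, and (3) is still a certificate for nonnegativity on $X$.

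Two systems (\ref{sys}), on cubes $X_1$ and $X_2$, combine to a \textit{product system} on $X_1\times X_2$. Here each set of functions is regarded as constant in the other variables. A composition $h(\phi(x))$ with $\phi(x)\in X$ is then expressed by a second copy $x'$ of the variables and the constraint $x'=\phi(x)$. Implicitly defined functions are expressed by constraints in the same way. So our results apply to inequalities between arbitrary nested expressions, provided the arguments of the transcendental functions stay in compact boxes on which these are Noetherian.

Product systems also make the certificates uniform. In Theorem \ref{pos} the admissible polynomials depend on $f,f_1,\dots,f_s$. We now show that they can be prepared once for each degree, if they are allowed to contain parameters.

We use the following theorem of Gabrielov \cite{G}. Consider the product systems on cubes $X^*=[0,1]^{\ell'}\times X^k$, with a copy of $h$ on each factor $X$, and their maps $m^*\colon X^*\to Y^*$. Call a subset of $[0,1]^\ell$ \textit{existential} if it is the projection of a set $\{a\in X^*\mid m^*(a)\in\Sigma\}$ to the first $\ell\le\ell'$ coordinates, with $\Sigma$ semialgebraic. Since $\bar A$ is closed under differentiation, Gabrielov's theorem says that the complement of an existential set is existential.

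\begin{thm}\label{unif}
Fix $s$ and $\delta$. There are a product system on a cube $X^*$ as above, polynomials $g_1,\dots,g_r$ in the preordering $T$ of the system on $X\times X^*$, and a number $N$, with the following property. Let $f,f_1,\dots,f_s\in A$ have degree at most $\delta$. Then $\bar f\ge0$ on $\{\bar f_1\ge0,\dots,\bar f_s\ge0\}$ iff for some $a\in X^*$ there is an identity $pf=f^{2k}+q$, with all terms of degree at most $N$, in which $p$ and $q$ belong to the preordering of $A$ generated by
$$f_1,\dots,f_s,\quad g_1(\,\cdot\,,m^*(a)),\dots,g_r(\,\cdot\,,m^*(a)).$$
\end{thm}

\begin{proof}
Such an identity implies the inequality, by Lemma \ref{sound}. For the converse, scale the coefficients into $[-1,1]$, and parametrize them affinely by $u\in[0,1]^\ell$. Write $f^u,f_i^u$ for the corresponding polynomials. The set of $u$ for which the inequality fails is existential. So the set of $u$ for which it holds is existential too. Let $X^*$ and $\Sigma$ describe this set, and put
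$$S=\{(p,p^*)\in Y\times\Sigma\mid f^u(p)<0,\ f^u_1(p)\ge0,\dots,f_s^u(p)\ge0\},$$
where $u$ stands for the first $\ell$ coordinates of $p^*$. This set is semialgebraic and misses $m(X)\times m^*(X^*)$. By Theorem \ref{main} it is excluded by some $g_1,\dots,g_r$.

If the inequality holds for $u$, choose $a\in X^*$ above $u$ with $m^*(a)\in\Sigma$. Then $f^u\ge0$ at every point of $Y$ where the $f^u_i$ and the $g_j(\,\cdot\,,m^*(a))$ are nonnegative. The Krivine--Stengle theorem provides the identity. Its degree can be bounded in terms of the number of variables and the number and degrees of the polynomials \cite{LPR}.
\end{proof}

In particular, once $g_1,\dots,g_r$ have been certified, each inequality of degree at most $\delta$ with $s$ constraints needs the values of $h$ at a bounded number of points and one identity of bounded degree.

\section{Examples}

\subsection{} Let $n=1$, $D=D_1$, $\theta=x(1-x)$ and $Z=\{0,1\}$, so that $\delta_Z=\theta^2$. If $Dg\in T$, then the identity
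$$-(\theta^2g)^2=\theta^4\cdot(-g)\cdot Dg+\theta^3g\cdot\theta(Dg-g)$$
is A2 with $r=0$, $q_0=1$, $c_0=-1$. So the rule includes proofs by monotonicity, like those in \cite{HIM}.

For $h=\tan x$ we have $Dy=1+y^2$. The polynomial $g_1=y-x$ has $Dg_1=y^2$, so it is admissible over $T_0$. Next, $g_2=y-x-x^3/3$ has $Dg_2=g_1^2+2(x^2+\theta)g_1\in T_0(g_1)$. This certifies $\tan x\ge x+x^3/3$ on $[0,1]$ in two rounds.

For $h=e^x$ and $g=y-1-x$ we have $Dg-g=x$. So $(\theta^2g)^2$ is a multiple of $\theta(Dg-g)$, and one round certifies $e^x\ge1+x$.

\subsection{} Let $h=(e^{x_1},e^{x_2})$, and consider the inequality
$$e^{x_2}\ge e^{x_1}(1+x_2-x_1).$$
Equality holds on the diagonal. For $S=K\cap\{y_2<y_1(1+x_2-x_1)\}$ the contact set is the transcendental curve $\{(x,x,e^x,e^x)\}$. Its Zariski closure is the plane $W=\{x_1=x_2,\ y_1=y_2\}$. Taylor estimates at finitely many fixed centers cannot exclude $S$, since they leave room around all but finitely many points of this curve.

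In the construction of Section 2, take $F=x_2-x_1$ and $f=y_2-y_1$, with $x_1$ as the remaining coordinate. Then $E_1=D_2$, $E_2=D_1+D_2$ and
$$G=y_2\sum_{k=0}^N\frac{(x_1-x_2)^k}{k!}-y_1,\qquad E_2G=G.$$
So the polynomial $g$ of Proposition \ref{key} expresses Taylor's formula with a variable center. The relation $E_2G=G$ is what carries it along the diagonal.

\subsection{}\label{points} The number of evaluation points cannot be bounded independently of $f$. Let $n=t=1$, $h=e^x$ and $R=9$. As $e^x$ is a transcendental function, there are $a_1,\dots,a_k\in X$ such that the $2k$ numbers $a_i$ and $b_i=e^{a_i}$ are algebraically independent over $\mathbb Q$. Let $u$ be the polynomial of degree less than $k$ with $u(a_i)=b_i$. For a large integer $C$, the polynomial
$$f_{a,b}=C\prod_{i=1}^k(x-a_i)^2-(y-u(x))^2$$
is nonnegative on $m(X)$. Take a derivation of $f_{a,b}\in T_j$, for any $j$, and let $z_1,\dots,z_l$ be all the evaluation points in it. We claim that $l\ge k$.

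Consider the tuples $(a',b')\in X^k\times\R^k$, with distinct $a'_i$, for which $f_{a',b'}$ has a derivation with the same shape, degrees and evaluation points. They form a semialgebraic set $\Sigma$, defined over the field generated by the $z_i$ and $e^{z_i}$. By Lemma \ref{sound}, $b_i'=e^{a_i'}$ holds on $\Sigma$. The graph of the exponential function has no infinite semialgebraic subset, so $\Sigma$ is finite. Hence $(a,b)$ is algebraic over that field, and $2k\le2l$.

\subsection{}\label{fg} The theorem fails for differential algebras that are not finitely generated as algebras. Let $u$ be analytic near $[0,1]^2$ and divisible by $x_2$, and assume that it satisfies no algebraic differential equation. The rule makes sense in the polynomial ring generated by $x_1,x_2$ and all derivatives of $u$, if we put a strict bound for each derivative into $T_0$. The inequality $u^2\le Cx_2^2$ holds for large $C$.

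A certificate for it would involve only derivatives up to some order $k\geq 1$, and a finite set $Z$ of evaluation points. For small $\epsilon>0$, the function $u+\epsilon\delta_Z^k$ obeys the same bounds on these derivatives and has the same $k$-jets on $Z$. So the certificate would apply to it as well. But this function does not vanish on $x_2=0$.

\end{document}
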